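\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsthm,amsmath,amssymb}
\usepackage{booktabs}
\usepackage{tikz}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\title{Tight Bounds on Stabilization Time in Minority Processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In a minority process, the nodes of a graph keep moving to the color that their neighbors use least. Papp and Wattenhofer showed that this can take $\Omega(n^{2-\epsilon})$ steps on $n$ nodes, however the moves are scheduled. We prove the optimal bound $\Omega(n^2)$, using graphs in which only one node can move at any time. With $k$ colors and $m$ edges, we show that the worst case is $\Theta(m/k)$ whenever $k\le n/100$ and $kn\le m\le n^2$. For fixed $k$ and $n\ll m\ll n^2$ we also find the leading constant: under the best schedule, the worst case is $(1+o(1))\,m/k$. The two-color bounds carry over to synchronous majority processes.
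\end{abstract}

\section{Introduction}

A caf\'e that closes one day a week does well to pick a day on which few caf\'es nearby are closed. Once it has done so, one of its competitors may want to pick again, then a competitor of that one, and so on. How long can this go on?

This is a \emph{minority process}. The nodes of a graph are colored, and a node may switch to the least frequent color in its neighborhood if this lowers the number of its \emph{conflicts}, that is, of its monochromatic edges. If nodes switch one at a time, then every step removes a conflict, so the process stabilizes within $O(n^2)$ steps.

Papp and Wattenhofer \cite{PW} gave a simple graph on which an adversary who orders the switches can make the process last $\Omega(n^2)$ steps. It is much harder to keep the process going against a \emph{benevolent} player, who orders the switches so as to finish quickly. The main theorem of \cite{PW} is that this can be done for $\Omega(n^{2-\epsilon})$ steps, for every $\epsilon>0$. This leaves open whether a good order always saves more than a constant factor over the trivial bound.

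We show that it does not. After proving two short upper bounds in Section~\ref{sec:upper}, we construct in Section~\ref{sec:main} a two-colored graph on which the process lasts $\Omega(n^2)$ steps, and in which exactly one node can switch in each step. As there is never anything to choose, the bound holds in all the sequential and concurrent models of \cite{PW}.

We then ask how the answer depends on the number $k$ of colors and the number $m$ of edges. In Section~\ref{sec:colors} we show that the worst case is $\Theta(m/k)$ for $k\le n/100$ and $kn\le m\le n^2$; in particular, it is $\Theta(n^2/k)$ if the number of edges is not restricted. In Section~\ref{sec:sharp} we determine the leading constant. If $k$ is fixed, $m=\omega(n)$ and $m=o(n^2)$, then the worst case for the benevolent player is $(1+o(1))\,m/k$ steps. As a corollary, the worst-case convergence time of the synchronous majority process is $\Theta(n^2)$, and it is $(1+o(1))\,m/2$ in the same range of $m$.

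\section{Related work}

The closest work is \cite{PW}, and we know of no later improvement of its main bound. Its construction traverses a long chain of relays many times, restoring the chain by a hierarchy of \emph{recharging systems}. The hierarchy has $\Theta(\log\log n)$ levels of about equal size, so even an analysis without the $\epsilon$ would stop at order $n^2/(\log\log n)^2$. The same paper extends its bound to any constant number of colors, and obtains $\Omega(n^{3/2})$ for up to $\Theta(\sqrt n)$ colors. Later papers by these authors study proportional switching rules \cite{PWgeneral} and random initial colorings \cite{PWrandom}. The stable states are studied as equilibria of anti-coordination games in \cite{KPR}.

With two colors, the sequential process is the FLIP local search for Max-Cut. In weighted graphs, all executions from a given state can be exponentially long \cite{SY,MT,PWweighted}; see \cite{KV,HHH} for recent results of this kind on other constraint problems. Michel and Scott \cite{MS} gave a particularly simple weighted example with a unique execution. Each of its levels runs the level below three times, and waits for a signal from that level's last node after each run. With $i$ levels, it takes $\Theta(3^i)$ steps and has weights of order $8^i$.

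Our basic gadget combines this threefold recursion of \cite{MS} with the idea behind the recharging systems of \cite{PW}, where two layers of about $\sqrt{x}$ nodes deliver $x$ conflicts. What is new is a realization without weights and without waste: every switch removes exactly one conflict, and $i$ levels need only $O(3^{i/2})$ nodes. In Section~\ref{sec:sharp} we also pass conflicts along a path one by one, as in the quadratic examples for weighted paths \cite{KCJ}.

The synchronous majority process reaches a cycle of length at most two within $O(m)$ steps \cite{GO}. Frischknecht, Keller and Wattenhofer \cite{FKW} proved a lower bound that is quadratic in $n$ up to a polylogarithmic factor. They also showed that in the sequential majority process, a benevolent player needs only $O(n)$ steps. Kaaser, Mallmann-Trenn and Natale \cite{KMN} sharpened the synchronous upper bound to $m/2+O(n)$. Our results show that their constant $1/2$ is optimal.

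\section{Definitions and background}

\subsection{Models}

We use the seven models of \cite{PW}. They differ in which of the switchable nodes switch in a step.
\begin{enumerate}
\item[A.] \textbf{Sequential adversarial:} one node, picked to maximize the total time.
\item[B.] \textbf{Sequential benevolent:} one node, picked to minimize the total time.
\item[C.] \textbf{Independent benevolent:} an independent set, picked to minimize the total time.
\item[D.] \textbf{Free benevolent:} any set, picked to minimize the total time.
\item[E.] \textbf{Concurrent synchronous:} all of them.
\item[F.] \textbf{Sequential random:} one node, picked uniformly at random.
\item[G.] \textbf{Concurrent random:} each one independently, with a given probability.
\end{enumerate}
Our lower bounds hold in all seven models. In models E and G, neighbors may have to switch together, which can create conflicts; we claim no upper bounds for minority processes in these two models.

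\subsection{Preliminaries}

Graphs are simple, undirected and unweighted. An \emph{instance} is a graph with an initial coloring by $k\ge2$ available colors. For $k=2$ we call the colors black and white. In a given state, let $N_c(v)$ be the number of neighbors of $v$ with color $c$. The \emph{gain} of a node $v$ of color $a$ is
\[
\max_{b\ne a}\,\bigl(N_a(v)-N_b(v)\bigr).
\]
A node is \emph{switchable} if its gain is positive, and it then switches to a color $b$ minimizing $N_b(v)$. Our results hold for every rule of breaking ties among such colors. The \emph{stabilization time} is the number of steps until no node is switchable; in the random models we take its expectation. The \emph{worst case} for $n$, $m$ and $k$ is the largest stabilization time of a $k$-colored instance with at most $n$ nodes and at most $m$ edges.

An instance is \emph{forced} if, in every reachable state, at most one node is switchable, and this node has a unique least frequent color in its neighborhood. A forced instance has a single run, whose number of switches we call the \emph{length} of the instance. The length equals the stabilization time in models A--F and is a lower bound for it in model G. A forced two-colored instance is \emph{tie-free} if no node has gain $0$ in any state of the run.

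\subsection{General tools in the constructions}\label{sec:tools}

The first two tools come from \cite{PW}. We need a more careful count for the first one.

\subparagraph*{Fixed nodes.} A node may request neighbors of given colors that never switch. Suppose that for each color, every node requests at most $f$ such neighbors, and at most $f^2$ are requested in total. Add a complete $k$-partite graph with $f+1$ nodes of each color, and serve the requests for a color by going through its nodes cyclically. An added node serves at most $f$ requests. It therefore sees its own color at most $f$ times and every other color at least $f+1$ times, so its gain is always negative. This costs $k(f+1)$ nodes and at most $k^2(f+1)^2$ edges.

\subparagraph*{Adding colors.} Take a forced two-colored instance with maximum degree at most $\Delta$. For each of $k-2$ further colors, add $\Delta+1$ nodes of this color and join them to all the old nodes. An old node always sees a new color more often than black or white, and a new node never has a conflict. So the new instance is forced and has the same run.

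\subparagraph*{Pressure.} Let $H$ be a two-colored gadget with a designated \emph{rest coloring}, placed in a larger graph. The \emph{pressure} on a node $v$ of $H$ is the number of its neighbors outside $H$ that currently have the rest color of $v$, minus the number that have the other color of $H$. The outside affects $H$ only through these numbers. The pressure is added to the gain of $v$ while $v$ has its rest color, and subtracted from it otherwise.

\section{Upper bounds}\label{sec:upper}

We begin with the bounds that our constructions will match. Both refine the usual count of conflicts.

Consider any sequential run, and count only those conflicts in which at least one endpoint has already switched. The first switch of a node $v$ leaves it with at most $\deg(v)/k$ conflicts, so it raises the count by at most this much. Every later switch of $v$ lowers the count. As the count starts at $0$, the run has at most $n+2m/k$ steps.

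Now consider model F. Let $\Phi_t$ be the number of all conflicts after $t$ steps, kept constant once the process is stable. Put $Z_t=\Phi_t-m/k$ if this is at least $n$, and $Z_t=0$ otherwise. Suppose that $Z_t>0$. Every node $v$ sees some color at most $\deg(v)/k$ times, so the positive gains add up to at least $2\Phi_t-2m/k=2Z_t$. Hence the next step removes at least $2Z_t/n$ conflicts in expectation. It removes fewer than $n$ conflicts, so $Z_{t+1}\le\Phi_{t+1}-m/k$. It follows that $\mathbb E Z_{t+1}\le(1-2/n)\,\mathbb E Z_t$ for all $t$, and so
\[
\Pr[Z_t>0]\le\min\{1,\ (m/n)\,e^{-2t/n}\}.
\]
Summing over $t$, the expected time until $Z_t=0$ is $O(n\log(2+m/n))$. At that point fewer than $m/k+n$ conflicts remain. A benevolent player can always follow a shortest sequential run, so we have proved the following.

\begin{theorem}\label{thm:upper}
Stabilization time is at most $n+2m/k$ in models A--D and F. In models B--D and F, it is also at most $m/k+O(n\log(2+m/n))$.
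\end{theorem}

\section{Quadratic construction}\label{sec:main}

In this section $k=2$. It helps to think of conflicts as fuel. A switching node uses up the conflicts on some of its edges and creates a smaller number of conflicts on the others. We build a gadget that receives many conflicts at once and spends them at the rate of one per step. It ends with its two colors exchanged, so it can be used again without any repair.

\subparagraph*{Engine.} Let $w\ge1$ and $d\ge2$. Consider a gadget with \emph{inputs} $x_1,\dots,x_{2w}$, whose rest colors alternate, and an \emph{exit} $z$, whose rest color differs from that of $x_1$. We allow $z=x_{2w}$. The \emph{load} of $x_1,\dots,x_{2w-1}$ is $d$, the load of $x_{2w}$ is $d-1$, and all other nodes have load $0$. The \emph{working pressure} of a node is its load, decreased by $1$ if the node is the exit.

The gadget is a \emph{$(w,d)$-engine} if the following holds when it is started in its rest coloring and every node is kept under its working pressure.
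\begin{enumerate}
\item[(E1)] The process is forced and has length $2wd-2$, and every switch has gain exactly $1$.
\item[(E2)] The run begins with $x_1$ and ends with $z$. The inputs and the exit switch exactly once.
\item[(E3)] At the end, every node has the opposite of its rest color.
\end{enumerate}
For example, a single edge $x_1x_2$ with $z=x_2$ is a $(1,2)$-engine. By (E3) and symmetry, an engine that has finished its run is again a $(w,d)$-engine, with the opposite rest coloring. Also, since $x_1$ starts with gain exactly $1$ and no other node is switchable at the start, an engine can be kept waiting:
\begin{enumerate}
\item[(W)] If an engine is at rest, no pressure exceeds the working pressure, and the pressure on $x_1$ is less than $d$, then no node of the engine is switchable.
\end{enumerate}

\subparagraph*{Tripling an engine.} A \emph{block} of width $s$ is a path on $2s$ nodes with alternating rest colors, ordered from a first to a last node. To \emph{link} a sequence $P$ of nodes to a sequence $Q$, we join the $p$-th node of $P$ to the $q$-th node of $Q$ whenever $p+q$ is odd, except that we do not join the first node of $P$ to the last node of $Q$.

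Let $H$ be a $(w,d)$-engine with input sequence $X$ and exit $z$, and say that $x_1$ is white. We add the following nodes, shown in Figure~\ref{fig:triple}:
\begin{itemize}
\item a block $X'$ of width $d+1$, whose first node is white;
\item for $j=1,2,3$, a block $M_j$ of width $w+1$, a block $L_j$ of width $d$, and a node $r_j$, where $r_j$ and the first nodes of $M_j$ and $L_j$ are white for $j=1,3$ and black for $j=2$;
\item a black node $z'$.
\end{itemize}
Besides the edges inside the blocks, we add the following edges.
\begin{enumerate}
\item Join each node of $X'$ to all nodes of the opposite color in $M_1\cup M_2\cup M_3$, but leave out the edge between the first node of $X'$ and the first node of $M_2$.
\item For each $j$, link $M_j$ to $L_j$, and link $L_j$ to $X$.
\item For each $j$, join $r_j$ to $z$ and to the last node of $M_j$.
\item Join $r_1$ to the first node of $M_2$, and $r_2$ to the first node of $M_3$. Join $z'$ to $r_3$ and to the first node of $M_3$.
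\end{enumerate}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[>=stealth,
 blk/.style={draw,minimum width=1cm,minimum height=0.55cm},
 nd/.style={draw,circle,inner sep=0pt,minimum size=0.58cm}]
\node[blk] (Y) at (4,3.1) {$X'$};
\node[blk] (M1) at (0,1.8) {$M_1$};
\node[blk] (M2) at (4,1.8) {$M_2$};
\node[blk] (M3) at (8,1.8) {$M_3$};
\node[blk] (L1) at (0,0.5) {$L_1$};
\node[blk] (L2) at (4,0.5) {$L_2$};
\node[blk] (L3) at (8,0.5) {$L_3$};
\node[nd] (r1) at (2,1.8) {$r_1$};
\node[nd] (r2) at (6,1.8) {$r_2$};
\node[nd] (r3) at (10,1.8) {$r_3$};
\node[nd] (zz) at (10,3.1) {$z'$};
\node[blk] (X) at (2.3,-1.4) {$X$};
\node[nd] (z) at (4.6,-1.4) {$z$};
\draw[dashed] (1.4,-1.9) rectangle (5.3,-0.9);
\node at (1,-1.5) {$H$};
\foreach \j in {1,2,3}{
 \draw[->,very thick] (Y)--(M\j);
 \draw[->,very thick] (M\j)--(L\j);
 \draw[->,very thick] (L\j)--(X);
 \draw[->] (M\j)--(r\j);}
\draw[->] (r1)--(M2); \draw[->] (r2)--(M3);
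\draw[->] (r3)--(zz); \draw[->] (M3)--(zz);
\draw[->] (z)--(r1); \draw[->] (z)--(r2);
\draw[->] (z) to[out=0,in=-90] (r3);
\draw[->,dotted] (X)--(z);
\end{tikzpicture}
\caption{Tripling an engine. Thick arrows are dense bipartite graphs, and thin solid arrows are single edges. The arrows show how conflicts travel.}
\label{fig:triple}
\end{figure}

Call the result $H'$, with inputs $X'$ and exit $z'$. Its nodes switch in the order
\begin{equation}\label{eq:order}
X',\quad M_1,L_1,[H],r_1,\quad M_2,L_2,[H],r_2,\quad M_3,L_3,[H],r_3,\quad z',
\end{equation}
where each block switches from its first node to its last, and $[H]$ is a whole run of $H$. Informally, $X'$ divides its conflicts into three shares. Each share is passed through $M_j$ and $L_j$ and pays for one run of $H$, and $r_j$ holds back what follows until this run is over. Appendix~\ref{app:triple} checks this node by node.

\begin{lemma}\label{lem:triple}
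$H'$ is a $(d+1,\,3w+4)$-engine. It has $6w+8d+12$ more nodes than $H$.
\end{lemma}

\subparagraph*{Assembling the pieces.} Starting from the single edge, we obtain a $(w_i,d_i)$-engine $H_i$ for every $i\ge0$, where
\[
(w_0,d_0)=(1,2),\qquad w_{i+1}=d_i+1,\qquad d_{i+1}=3w_i+4.
\]
The two parameters take turns in absorbing the factor $3$, so both are $\Theta(3^{i/2})$. By induction, $w_i<d_i\le3w_i$, and hence $w_{i+1}\le4w_i$ and $d_{i+1}\le4d_i$. Moreover, $H_i$ has at most $15w_i+7d_i$ nodes, because this expression grows by $6w_i+8d_i+43$ from $i$ to $i+1$.

Write $(w,d)=(w_i,d_i)$. To supply the working pressure, give every input of $H_i$ as many fixed neighbors of its rest color as its load, and give the exit one fixed neighbor of the opposite color. At most $wd+1\le d^2$ neighbors of each color are requested, so we can take $f=d$ in Section~\ref{sec:tools}. The resulting instance $G_i$ has at most $15(d-1)+7d+2(d+1)\le24d$ nodes. It is forced, and its length is
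\[
2wd-2\ \ge\ d^2/2 .
\]
(For $i=0$ this is an equality; otherwise use $w\ge d/3$ and $d\ge7$.) Every node of the engine switches with gain $1$ at some point, and so has odd degree. Thus $G_i$ is tie-free.

Given $n\ge48$, take the largest $i$ with $24d_i\le n$. Then $d_i>n/96$, which proves our main result.

\begin{theorem}\label{thm:main}
For every $n\ge48$, there is a forced, tie-free, two-colored instance with at most $n$ nodes and length $\Omega(n^2)$. Hence the worst-case stabilization time with two colors is $\Omega(n^2)$ in all of the models A--G, and $\Theta(n^2)$ in models A--D and F.
\end{theorem}

\section{Any number of colors and edges}\label{sec:colors}

Adding colors is cheap when degrees are small. We therefore run many small engines one after another.

Take $t$ disjoint copies of $G_i$, and let $d=d_i$. For each $j<t$, remove the edge that supplies the pressure $-1$ to the exit of copy $j$, and remove one edge between $x_1$ and a fixed node in copy $j+1$. Then join this exit to this $x_1$. The two nodes have opposite rest colors. Until the exit of copy $j$ switches, the pressure on $x_1$ in copy $j+1$ is $d-2$, so that copy waits by (W). Afterwards the pressure is $d$, and copy $j+1$ runs. Its first switch raises the pressure on the exit of copy $j$, which only lowers the gain of that exit, as it has already switched. We obtain a forced instance with at most $24dt$ nodes, maximum degree at most $24d$, and length at least $td^2/2$.

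Now let $n\ge2400$, $2\le k\le n/100$ and $kn\le m\le n^2$. Choose the largest $i$ with
\[
d=d_i\le\max\Bigl\{2,\ \frac{m}{1200\,kn}\Bigr\},\qquad\text{and put}\qquad t=\Bigl\lfloor\frac{n}{1200\,d}\Bigr\rfloor\ge1 .
\]
The instance above has at most $n/50$ nodes. Extending it to $k$ colors as in Section~\ref{sec:tools} adds at most $25kd\le n/2$ nodes. Every edge meets an old node, and old nodes have degree at most $25kd$, so there are at most $kdn/2\le m$ edges. Finally $d>m/(4800\,kn)$, so the length is $\Omega(nd)=\Omega(m/k)$. Together with Theorem~\ref{thm:upper}, this gives the following, with absolute implied constants.

\begin{theorem}\label{thm:colors}
Let $n\ge2400$, $2\le k\le n/100$ and $kn\le m\le n^2$. The worst-case stabilization time is $\Omega(m/k)$ in models A--G, and $\Theta(m/k)$ in models A--D and F.
\end{theorem}

For larger $k$ or smaller $m$, Theorem~\ref{thm:upper} shows that the time in models A--D and F is only $O(n)$.

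\section{The leading constant}\label{sec:sharp}

Let $k\ge2$ be fixed. To match the bound $m/k$ of Theorem~\ref{thm:upper}, about a $1/k$ fraction of the edges must start as conflicts, and almost all of these must be spent one at a time. We store the conflicts in a large \emph{reservoir} and deliver them in small portions to a few engines. A sparse \emph{scheduler} enforces the order of the deliveries.

\subparagraph*{Reservoir.} A reservoir is a $k$-colored graph $S$ together with a finite sequence of \emph{moves}. Some nodes of degree $1$ are \emph{outlets}, and all other nodes are \emph{inner}. The outlets are divided into pairs. The two outlets of a pair have different colors and are attached to two different inner nodes. A move is one of the following:
\begin{itemize}
\item a \emph{shift}, which recolors an independent set of inner nodes;
\item a \emph{discharge}, which exchanges the colors of a pair of outlets, and is allowed only if both outlets have the same color as their respective neighbors.
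\end{itemize}
We require that no inner node is switchable in any state of the sequence. In particular, shifts move conflicts around without losing any. The next lemma, proved in Appendix~\ref{app:reservoir}, gives reservoirs whose discharges remove almost one conflict for every $k$ edges.

\begin{lemma}\label{lem:reservoir}
For all $k,R\ge2$, there is a reservoir with $4k^2R$ edges, at most $2k$ pairs of outlets, and at least $2k(R-1)$ discharges.
\end{lemma}

\subparagraph*{Scheduler.} Let $G$ be a $k$-colored graph consisting of \emph{passive} nodes and disjoint $(w,d)$-engines at rest, where each engine uses some two of the colors. Suppose that in every engine, $x_1$ and $x_{2w}$ have $d-1$ passive neighbors each, the other inputs have $d$ passive neighbors each, and no other edges leave the engine.

A \emph{plan} for $G$ is a sequence of operations. An operation either recolors one passive node, or performs the whole run of one engine. The latter is allowed only when every input of that engine has the same color as all its passive neighbors. The plan is \emph{$g$-bounded} if every passive node and every engine is used in at most $g$ operations, and every passive node has gain at most $g$ in every state, including the states during the runs. Appendix~\ref{app:scheduler} shows that such a plan can be enforced cheaply.

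\begin{lemma}\label{lem:scheduler}
Given a $g$-bounded plan, we can extend $G$ to a forced instance whose run includes all the operations of the plan, and which is tie-free if $k=2$. The extension uses $O_g(1)$ new nodes and edges per operation, together with fixed nodes. For each color, an engine node $v$ requests at most $\deg_G(v)+O_g(1)$ fixed neighbors, and every other node requests $O_g(1)$.
\end{lemma}

\subparagraph*{Assembling the pieces.} Let $S$ be the reservoir of Lemma~\ref{lem:reservoir}, with $|S|$ nodes, and let $(w,d)=(w_i,d_i)$. We define a graph $G$. Replace every inner node $u$ by $d$ passive \emph{copies} $(u,1),\dots,(u,d)$ of the same color. For every edge $uu'$ between inner nodes, join $(u,p)$ to $(u',q)$ whenever $(p+q)\bmod d<w$. Replace every pair of outlets $o,o'$, attached to $u,u'$, by a copy of $H_i$. Its odd-numbered inputs have the color of $o$ and are joined to all copies of $u$. Its even-numbered inputs have the color of $o'$ and are joined to all copies of $u'$. At this point, a copy of $u$ has exactly $w$ neighbors for each neighbor of $u$ in $S$. Finally, in each engine, delete one edge to a passive node at $x_1$ and one at $x_{2w}$.

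The moves of $S$ give a plan for $G$. A discharge becomes a run of the corresponding engine. A shift of a set $I$ is carried out in $d$ batches, where batch $p$ recolors the nodes $(u,p)$ with $u\in I$, one at a time.

We claim that passive nodes have gain at most $3|S|$ throughout this plan. Call $(N_1(v),\dots,N_k(v))$ the \emph{profile} of $v$, and put the deleted edges back for the moment. Consider a state of $G$ during some move, but not in the middle of a batch. The profile of $(u,p)$ is then $w$ times a convex combination of the profiles of $u$ before and after the move. For a shift, this holds because all edges at $u$ to inner nodes use the same set of $w$ indices $q$. For a discharge, it holds because $u$ is adjacent to at most one of the two outlets.

If the move does not recolor $u$, then the color of $u$ is least frequent in both profiles, and hence in the combination. If it does recolor $u$, then the two profiles are equal, as $I$ is independent, and both the old and the new color of $u$ are least frequent. In either case $(u,p)$ has gain at most $0$. An unfinished batch changes a gain by at most $2|S|$, and the deleted edges change it by at most $|S|$. This proves the claim. So the plan is $g$-bounded for some $g$ that depends only on $k$ and $R$, and we apply Lemma~\ref{lem:scheduler}.

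We now count, assuming that $d$ is large in terms of $k$ and $R$. The edges of $S$ give at most $4k^2Rwd$ edges. There are at most $2k$ engines, each with at most $22d$ nodes of degree at most $23d$ in $G$. The plan has $O_{k,R}(d)$ operations, so the scheduler adds $O_{k,R}(d)$ nodes and edges. For each color, at most $1012\,kd^2+O_{k,R}(d)$ fixed neighbors are requested, and we can take $f=24kd$. Since $d\le3w$, the final instance has $O_{k,R}(d)$ nodes and at most
\[
(4k^2R+C_k)\,wd
\]
edges, where $C_k$ does not depend on $R$. The runs of the engines alone give it length at least
\[
2k(R-1)(2wd-2)\ \ge\ 4k(R-2)\,wd .
\]

It remains to choose the parameters. Fix a large constant $K$. For large $m$, take the largest $i$ with $Kw_id_i\le m$, so that $K\le m/(wd)<16K$, and put
\[
R=\Bigl\lfloor\frac{m/(wd)-C_k}{4k^2}\Bigr\rfloor .
\]
Then $2\le R\le K$, while $d\to\infty$ as $m\to\infty$, so the counts above apply. The instance has at most $m$ edges and $O_{k,K}(\sqrt m)$ nodes. Its length is at least $m/k-(C_k+12k)wd\ge m/k-(C_k+12k)\,m/K$. Taking $K$ large enough proves the first part of the next theorem, and Theorem~\ref{thm:upper} gives the second.

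\begin{theorem}\label{thm:sharp}
For every $k\ge2$ and $\epsilon>0$ there is a constant $C$ such that for all $m\ge C$, there is a forced $k$-colored instance with at most $m$ edges, at most $C\sqrt m$ nodes, and length at least $(1-\epsilon)\,m/k$. It is tie-free if $k=2$.

Consequently, if $k$ is fixed, $m=\omega(n)$ and $m=o(n^2)$, then the worst-case stabilization time in models B, C, D and F is $(1+o(1))\,m/k$.
\end{theorem}

For $m=\Theta(n^2)$, our results give the order of growth, but we have not determined the leading constant.

\section{Majority processes}

In the synchronous majority process on two colors, all nodes simultaneously adopt the more frequent color in their neighborhood, keeping their color in case of a tie. The \emph{convergence time} is the first $t$ for which the states at times $t$ and $t+2$ agree. It is at most $1+m/2+n_{\mathrm{even}}/4+7n/4$, where $n_{\mathrm{even}}$ is the number of nodes of even degree \cite[Theorem~3.5 of the arXiv version]{KMN}.

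Take a forced, tie-free instance with states $\chi_0,\dots,\chi_T$, and put $\chi_t=\chi_T$ for $t>T$. Write the colors as $\pm1$. In $\chi_{t+1}$, every node has the strict minority color of its neighborhood in $\chi_t$. A majority step therefore maps $\chi_t$ to $-\chi_{t+1}$, and $-\chi_t$ to $\chi_{t+1}$. So the majority process started from $\chi_0$ is in state $(-1)^t\chi_t$ at time $t$. The number of conflicts of $\chi_t$ decreases strictly until time $T$, so the convergence time is exactly $T$. Theorems~\ref{thm:main} and~\ref{thm:sharp} now give the following.

\begin{corollary}
The worst-case convergence time of the synchronous majority process on $n$ nodes is $\Theta(n^2)$. With at most $m$ edges, where $m=\omega(n)$ and $m=o(n^2)$, it is $(1+o(1))\,m/2$.
\end{corollary}

\begin{thebibliography}{99}

\bibitem{FKW} S.~Frischknecht, B.~Keller, and R.~Wattenhofer.
Convergence in (social) influence networks.
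In \emph{DISC 2013}, pages 433--446.

\bibitem{GO} E.~Goles and J.~Olivos.
Periodic behaviour of generalized threshold functions.
\emph{Discrete Mathematics}, 30(2):187--189, 1980.

\bibitem{HHH} S.~Heimann, H.~P. Hoang, and S.~Hougardy.
Closing all-exp gaps in local search for the traveling salesman problem and maximum constraint assignment.
arXiv:2610.31513, 2026.

\bibitem{KMN} D.~Kaaser, F.~Mallmann-Trenn, and E.~Natale.
On the voting time of the deterministic majority process.
In \emph{MFCS 2016}, pages 55:1--55:15. arXiv:1508.03519.

\bibitem{KCJ} A.~Kaznatcheev, D.~A. Cohen, and P.~G. Jeavons.
Representing fitness landscapes by valued constraints to understand the complexity of local search.
\emph{Journal of Artificial Intelligence Research}, 69:1077--1102, 2020.

\bibitem{KV} A.~Kaznatcheev and W.~Volgering.
All ascents exponential from valued constraint graphs of pathwidth three.
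arXiv:2601.16156, 2026.

\bibitem{KPR} J.~Kun, B.~Powers, and L.~Reyzin.
Anti-coordination games and stable graph colorings.
In \emph{SAGT 2013}, pages 122--133.

\bibitem{MS} L.~Michel and A.~Scott.
Superpolynomial smoothed complexity of 3-FLIP in Local Max-Cut.
arXiv:2310.19594, 2023.

\bibitem{MT} B.~Monien and T.~Tscheuschner.
On the power of nodes of degree four in the local max-cut problem.
In \emph{CIAC 2010}, pages 264--275.

\bibitem{PW} P.~A. Papp and R.~Wattenhofer.
Stabilization time in minority processes.
In \emph{ISAAC 2019}, pages 43:1--43:19. arXiv:1907.02131.

\bibitem{PWweighted} P.~A. Papp and R.~Wattenhofer.
Stabilization time in weighted minority processes.
In \emph{STACS 2019}, pages 54:1--54:15.

\bibitem{PWgeneral} P.~A. Papp and R.~Wattenhofer.
A general stabilization bound for influence propagation in graphs.
In \emph{ICALP 2020}. arXiv:2004.09185.

\bibitem{PWrandom} P.~A. Papp and R.~Wattenhofer.
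Stabilization bounds for influence propagation from a random initial state.
In \emph{MFCS 2021}. arXiv:2107.02076.

\bibitem{SY} A.~A. Sch\"affer and M.~Yannakakis.
Simple local search problems that are hard to solve.
\emph{SIAM Journal on Computing}, 20(1):56--87, 1991.

\end{thebibliography}

\appendix

\section{Analysis of the tripling step}\label{app:triple}

We prove Lemma~\ref{lem:triple}. The number of new nodes is $2(d+1)+6(w+1)+6d+4=6w+8d+12$. The sequence \eqref{eq:order} has length
\[
(6w+8d+12)+3(2wd-2)=2(d+1)(3w+4)-2 .
\]
It switches every new node once and runs $H$ three times, so it satisfies (E2) and (E3). Put $H'$ under its working pressure. It remains to show that in each state along \eqref{eq:order}, the next node has gain $1$ and no other node is switchable, and that the last state is stable. We call $M_j,L_j,[H],r_j$ \emph{round} $j$. The \emph{turn} of a new node is the state just before it switches.

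\subparagraph*{Nodes of $H$.} The new neighbors of a node of $H$ come in triples. A triple consists either of the $p$-th nodes of $L_1,L_2,L_3$ for some $p$, or of $r_1,r_2,r_3$. An input is adjacent to as many triples of the first kind as its load, and $z$ is adjacent to the triple of the second kind.

The colors of a triple start as $(a,b,a)$. In the three rounds they become $(b,b,a)$, then $(b,a,a)$, and then $(b,a,b)$. So the triple exerts the same pressure as a single neighbor that starts with color $a$ and switches once in each round. Initially, each of these virtual neighbors has the opposite color to the nodes of $H$ adjacent to it.

Suppose that this is also true at the start of round $j$, and regard the current coloring of $H$ as its rest coloring. While $L_j$ switches, the pressure that the triples of the first kind exert on an input rises from minus its load to its load. The triple $r_1,r_2,r_3$ contributes $-1$ at $z$. The last node of $L_j$ is adjacent to $x_1$, so by (W) no node of $H$ is switchable until all of $L_j$ has switched. Then $H$ is under its working pressure, and by (E1) it performs its run and becomes stable. Once $r_j$ has switched, all nodes of $H$ and all virtual neighbors have changed color. The supposition thus holds again, and (W) applies. This also covers the states after round $3$.

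\subparagraph*{New nodes at their turn.} For a new node $v$, let $\delta(v)$ be the following sum. Each neighbor in $H'$ counts $+1$ if it currently has the rest color of $v$, and $-1$ otherwise, and we add the working pressure of $v$. The gain of $v$ is $\delta(v)$ before it switches and $-\delta(v)$ afterwards. We show that $\delta(v)$ is negative before the turn of $v$, equal to $1$ at its turn, and positive afterwards.

Adjacent new nodes have opposite rest colors. Hence a new neighbor counts $-1$ until it switches, and $+1$ from then on. Now consider the neighbors in $H$. At the start of round $j$, the node $x_1$ has the rest color of the first node of $L_j$. So the neighbors in $X$ of a node of $L_j$ count $-1$ at its turn. For $r_j$, the node $z$ counts $-1$ from the start of round $j$ until it switches in that round, and it counts $+1$ at the turn of $r_j$. Table~\ref{tab:turn} lists all the terms. In every row, $\delta(v)=1$.

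\begin{table}[ht]
\centering
\begin{tabular}{lll}
\toprule
Node & Positive terms & Negative terms\\
\midrule
first of $X'$ & $3w+4$ & $(3w+2)+1$\\
middle of $X'$ & $(3w+4)+1$ & $(3w+3)+1$\\
last of $X'$ & $(3w+3)+1$ & $3w+3$\\
\midrule
first of $M_1$ & $(d+1)$ & $(d-1)+1$\\
first of $M_2$ & $d+1_{r_1}$ & $(d-1)+1$\\
first of $M_3$ & $(d+1)+1_{r_2}$ & $(d-1)+1+1_{z'}$\\
middle of $M_j$ & $(d+1)+1$ & $d+1$\\
last of $M_j$ & $(d+1)+1$ & $d+1_{r_j}$\\
\midrule
first of $L_j$ & $(w+1)$ & $(w-1)+1$\\
middle of $L_j$ & $(w+1)+1$ & $w+1$\\
last of $L_j$ & $w+1$ & $w$\\
\midrule
$r_j$ & $2$ \ ($z$, last of $M_j$) & $1$ \ (next node in \eqref{eq:order})\\
$z'$ & $2$ \ ($r_3$, first of $M_3$) & $1$ \ (pressure)\\
\bottomrule
\end{tabular}
\caption{The terms of $\delta(v)$ at the turn of $v$. For a node in a block, the leading positive term comes from the pressure or from the layer above in Figure~\ref{fig:triple}, and the leading negative term from the layer below. A further $1$ is a neighbor in the same block, and $1_u$ is the neighbor $u$.}
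\label{tab:turn}
\end{table}

\subparagraph*{New nodes at other times.} Except for the first node of $X'$, every new node is adjacent to the node that switches immediately before it in \eqref{eq:order}. One step before its turn, it therefore has $\delta=-1$. For the nodes of $X'$ and $M_j$, and for $z'$, the value $\delta$ never decreases, so we are done.

Let $v\in L_j$. By the table, a strict majority of the neighbors of $v$ lie in $M_j$ or precede $v$ in $L_j$. Thus $\delta(v)<0$ before round $j$, and $\delta(v)>0$ from the turn of $v$ onwards, whatever the colors in $X$. Between these times $H$ does not move, so $\delta(v)$ does not decrease, and it is at most $-1$ until the turn of $v$.

Finally, $r_j$ has three neighbors. Until the last node of $M_j$ switches, both of its new neighbors count $-1$. From then until its turn, $z$ and the successor of $r_j$ in \eqref{eq:order} count $-1$. This successor switches directly after $r_j$, before $z$ moves again, and from then on both new neighbors count $+1$. \qed

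\section{Construction of the reservoir}\label{app:reservoir}

We prove Lemma~\ref{lem:reservoir}. Let $q=\lfloor k/2\rfloor$, and divide the colors $1,\dots,2q$ into pairs $\{c,\bar c\}$.

\subparagraph*{Even $k$.} The inner nodes are the triples $(c,i,s)$ with $1\le c\le2q$, $1\le i\le2R$ and $s\in\{1,2\}$. We call $i$ the \emph{position} of the node. For all $s$ and $s'$, join $(c,i,s)$ to $(c,i+1,s')$ if $i<2R$, and to $(c',i,s')$ for every $c'\notin\{c,\bar c\}$. Attach two outlets to each node $(c,1,s)$, and pair them with the two outlets of $(\bar c,1,s)$. There are $4q$ pairs of outlets, and the number of edges is
\[
8q(2R-1)+16q(q-1)R+8q=16q^2R .
\]

For each color pair, we describe the coloring by its own string of bits $\beta_0,\dots,\beta_{2R}$. For both colors $c$ of the pair, the node $(c,i,s)$ has color $c$ if $\beta_i=0$ and color $\bar c$ otherwise. The outlets of $(c,1,s)$ are colored by $\beta_0$ in the same way. Call $i$ a \emph{wall} if $\beta_i=\beta_{i+1}$. Initially the walls are $2,4,\dots,2R-2$.

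We treat the color pairs one after another. While the current pair has a wall, let $i$ be its smallest wall, and flip $\beta_i,\beta_{i-1},\dots,\beta_1$ in this order. Each flip is a shift of four independent nodes, and moves the wall down by one. When the wall reaches $0$, all eight outlets of this color pair are in conflict. We discharge their four pairs, which flips $\beta_0$ and removes the wall. In total we make $4q(R-1)$ discharges, and no conflict is left.

At all times, an inner node sees each color of $1,\dots,2q$ outside its own pair exactly twice. There are never two consecutive walls, and $2R-1$ is never a wall. So a node in position $2R$ has no conflict, and any other inner node is in conflict with at most two of the four neighbors that use its color pair. This stays true between the discharges, as they only remove conflicts. Hence no inner node is ever switchable. This proves the lemma for $k=2q$.

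\subparagraph*{Odd $k$.} Let $k=2q+1$. Start with the graph and the moves above, which we call the first phase. For fixed $i$ and $s$, the $2q$ nodes $(c,i,s)$ form a \emph{column}. Throughout the first phase, a column contains each of the colors $1,\dots,2q$ exactly once. Number the columns $1,\dots,4R$, and let $u_j$ be the node of column $j$ that has color $1$ at the end of the first phase.

For each $j$, add two inner nodes $y_j,y'_j$ of color $k$, joined to all of column $j$. For $j<4R$, join $y'_j$ to $y_{j+1}$. Attach an outlet $o$ of color $1$ to $y_1$. Delete the edge $u_{4R}y'_{4R}$, attach an outlet $o'$ of color $k$ to $u_{4R}$ instead, and pair $o$ with $o'$. There are now $4q+1\le2k$ pairs of outlets, and $16q^2R+16qR+4R=4k^2R$ edges.

The first phase is still valid. Each old inner node sees color $k$ twice and has at most two conflicts. The node $y'_{4R}$ has no conflict. Every other new inner node has at most one conflict, and sees each of the colors $1,\dots,2q$ in its column.

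After the first phase, consider the path
\[
o,\ y_1,u_1,y'_1,\ y_2,u_2,y'_2,\ \dots,\ y_{4R},u_{4R},\ o'.
\]
It is an induced path colored with $1$ and $k$. Its $4R-1$ edges $y'_jy_{j+1}$ are the only conflicts in the graph. For each inner node of the path, the neighbors off the path have neither color $1$ nor color $k$, and they include each of the colors $2,\dots,2q$. Suppose that we recolor the path with $1$ and $k$ so that no two conflicts share a node. Then no inner node of the path is switchable, and the nodes off the path have no conflicts.

By shifts of single nodes, move the leftmost conflict to the first edge of the path and the rightmost conflict to the last edge. Then discharge $o$ and $o'$. No two conflicts ever share a node, and we can do this $2R-1$ times. The total number of discharges is $4q(R-1)+2R-1\ge2k(R-1)$. \qed

\section{Construction of the scheduler}\label{app:scheduler}

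We prove Lemma~\ref{lem:scheduler}. We add nodes called \emph{relays}, each of which switches once; they generalize the simple relays of \cite{PW}. We first describe the intended run, and then check that in each of its states only the intended switch is possible.

\subparagraph*{Stages.} Every operation gets its own set of relays, called a \emph{stage}. Suppose that the operation begins with a node changing from color $a$ to color $b$. In its stage, a relay of type $F$ switches from $a$ to $b$, and a relay of type $B$ switches from $b$ to $a$. Every relay of type $F$ is joined to every relay of type $B$ in the same stage. A star marks a relay that also has one neighbor in $G$.

If the operation is the run of an engine, the stage proceeds in the order
\[
F,\ B,\ F,\ B^*,\ [\text{run}],\ F^*,\ B,
\]
where $B^*$ is joined to $x_1$ and $F^*$ to the exit $z$.

For each passive node $v$, choose $h_v\in\{3g+3,3g+4\}$ so that $h_v+\deg_G(v)$ is odd. Suppose that the operation recolors $v$, and write $h=h_v$. Let $\gamma$ be the value of $N_a(v)-N_b(v)$ in $G$ at this point of the plan. The gain of $v$ in $G$ is at most $g$ both before and after the operation, so $|\gamma|\le g$. Let $t$ be the least integer with $\gamma-h+2t>0$. Then
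\begin{equation}\label{eq:t}
1\le t\le (h+g)/2+1<h-g .
\end{equation}
The stage proceeds in the order
\[
F,\ B,\ (F,\ B^*)^{t},\ v,\ (B^*,\ F)^{h-t},
\]
where exponents denote repetition with new relays, and all $h$ starred relays are joined to $v$.

The stages follow each other in the order of the plan. Suppose that the last relay of a stage switches to color $c$, and the first relay of the next stage starts with color $a$. If $c=a$, we join these two relays. Otherwise we join both to one more relay, which switches from $c$ to $a$ between the two stages. In this way, whenever two relays are adjacent, the earlier one switches to the initial color of the later one.

\subparagraph*{Relays.} For a relay $r$ that is to switch from $c$ to $c'$, put $\delta(r)=N_c(r)-N_{c'}(r)$. Give $r$ fixed neighbors of colors $c$ and $c'$ so that $\delta(r)=1$ at its turn. Then give it enough fixed neighbors of each other color to keep these colors more frequent than both $c$ and $c'$ at all times. This takes $O_g(1)$ fixed neighbors of each color. It suffices to show that $\delta(r)\le0$ before the turn of $r$, and $\delta(r)\ge0$ afterwards.

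Every switch of an adjacent relay raises $\delta(r)$ by at least $1$, since an earlier relay switches to $c$ and a later one switches away from $c'$. Within a stage, the increase is $2$. Unless it starts the whole run, an unstarred relay is immediately preceded by an adjacent relay. This settles the unstarred relays.

A starred relay $r$ has one neighbor $u$ in $G$, and at least two earlier neighbors and one later neighbor among the relays of its stage. The color of $u$ can change $\delta(r)$ by at most $2$. So $\delta(r)\le1-4+2<0$ before the stage, and $\delta(r)\ge1+2-2>0$ after it. During the stage, $u$ switches exactly once, from $c'$ to $c$; for engines this follows from (E2). Hence $\delta(r)$ does not decrease during the stage. It rises by $2$ in the step just before the turn of $r$, so it is negative until then, and positive from then on.

\subparagraph*{Passive nodes.} A passive node $v$ is adjacent to at most $gh$ relays, where $h=h_v$. With $O_g(1)$ fixed neighbors of each color, we can make the following true initially: among the neighbors of $v$ outside $G$, every other color occurs exactly $h$ more times than the color of $v$. A stage that takes $v$ from $a$ to $b$ takes $h$ of these neighbors from $b$ to $a$, and so restores this property. Outside its own stages, $v$ thus has gain at most $g-h<0$.

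Consider a stage of $v$ at a time when $s$ of its starred relays have switched. Then $N_a(v)-N_b(v)=\gamma-h+2s$. For $s\le t$ and any third color $c$, we have $N_a(v)-N_c(v)\le g+s-h<0$ by \eqref{eq:t}. So $v$ first becomes switchable when $s=t$, and $b$ is then its unique least frequent color. In the rest of the stage, $N_b(v)$ only falls and no other count falls, so $v$ is not switchable again.

\subparagraph*{Engines.} Give $x_1$ and $z$ each $O_g(1)$ fixed neighbors in the two colors of their engine, so that the neighbors outside $G$ initially exert pressure $-1$ on each of them. Then give every engine node $v$ enough fixed neighbors of each other color to keep these colors more frequent than both colors of the engine. For this, $\deg_G(v)+O_g(1)$ of each color suffice.

The passive neighbors exert pressure at most $d-1$ on $x_1$, and at most the load on every other input. So the engine waits by (W) until the relay $B^*$ of its next stage switches. At that moment, every input has the color of all its passive neighbors, by the definition of a plan. The pressure on $x_1$ is $(d-1)+1=d$, and the whole engine is under its working pressure. By (E1), it performs its run and becomes stable. Next $F^*$ switches. With respect to the new rest coloring, the neighbors outside $G$ again exert pressure $-1$ on $x_1$ and on $z$, so the argument repeats.

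This shows that the instance is forced. Finally, let $k=2$. Relays have odd degree, since $\delta=1$ at their turn. Passive nodes have odd degree by the choice of $h_v$. The pressure on an engine node always has the parity of its working pressure, so its gain is odd by (E1) and (E3). Fixed nodes have negative gain. Hence the instance is tie-free. \qed

\end{document}
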